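\documentclass[11pt]{amsart}

\usepackage[a4paper,left=3cm,right=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\vb}{V^{\mathrm{B}}}
\newcommand{\gb}{\gamma^{\mathrm{B}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ol}[1]{\overline{#1}}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Div}{div}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
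\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The spectrum of radial DtN maps: a short proof]{A short proof of the moment formula for the spectrum of radial Dirichlet-to-Neumann maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daudé, Macià, Meroño and Nicoleau proved that the Dirichlet-to-Neumann eigenvalues of a radial $W^{2,p}$ conductivity in the unit ball of $\R^d$, $p>d/2$, are given by two boundary terms and the moments of the Laplacian of a $W^{2,1}$ function, the Born approximation. Their argument rests on the Ramm--Simon expansion of the $A$-amplitude of a half-line Schrödinger operator and on a study of the eigenvalues and resonances of that operator. We give a short, self-contained proof of the full theorem that uses no spectral theory and treats all dimensions at once. We let the degree of the spherical harmonics be complex. A monotone flux shows that the eigenvalues continue holomorphically to a half-plane, and the $L^2$ Paley--Wiener theorem turns them into moments.
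\end{abstract}

\maketitle

\section{Introduction}

Let $\IB^d$ be the unit ball of $\R^d$, $d\ge2$. By a \textit{conductivity} we mean a continuous, strictly positive function $\ga$ on $\ol{\IB^d}$. Its Dirichlet-to-Neumann (DtN) map is $\Lambda_\ga f:=\ga\,\partial_\nu U|_{\IS^{d-1}}$, where $\partial_\nu$ is the outward normal derivative and $U\in H^1(\IB^d)$ solves
\begin{equation}\label{e:cond}
    \Div(\ga\nabla U)=0\quad\text{in }\IB^d,\qquad U|_{\IS^{d-1}}=f.
\end{equation}
The Calderón problem \cite{Cal80} is to recover $\ga$ from $\Lambda_\ga$. A companion question is to describe the operators that occur as DtN maps.

This note concerns radial conductivities. For these, $\Lambda_\ga$ acts on the spherical harmonics of degree $k\in\N_0:=\N\cup\{0\}$ as multiplication by a number $\la_k[\ga]$, and the question is to describe the sequence $(\la_k[\ga])$. Note that $\la_0[\ga]=0$.

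We use the same letter for a radial function and for its profile in $r=|x|$, so that its Dirichlet and Neumann traces are $g(1)$ and $g'(1)$. Spaces of radial functions carry the subscript $\rad$. We set $\nu_d:=(d-2)/2$ and, for $g\in L^1_\rad(\IB^d)$,
\begin{equation*}
    \sigma_k[g]:=\frac{1}{|\IS^{d-1}|}\int_{\IB^d}g(x)|x|^{2k}\,dx=\int_0^1 g(r)\,r^{2k+d-1}\,dr.
\end{equation*}
Our purpose is to give a simple proof of the following theorem of Daudé, Macià, Meroño and Nicoleau.

\begin{main-theorem}[{\cite[Theorem~1]{DMMN25}}]\label{mt:main}
Let $d\ge2$ and $d/2<p\le\infty$. For every conductivity $\ga\in W^{2,p}_\rad(\IB^d)$ there is a real-valued $\gb\in W^{2,1}_\rad(\IB^d)\subset\cC^1(\ol{\IB^d}\setminus\{0\})$ with
\begin{equation}\label{e:spec}
    \la_k[\ga]=\ga(1)\,k-\tfrac12\ga'(1)+\tfrac12\sigma_k[\Delta\gb],\qquad k\in\N,
\end{equation}
and
\begin{equation}\label{e:traces}
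    \gb(1)=\ga(1),\qquad (\gb)'(1)=\ga'(1).
\end{equation}
Any such function has the two properties below. They are equivalent in $L^1_\rad(\IB^d)$, and each has only one solution in that space. In particular, $\Lambda_\ga$ determines $\gb$.
\begin{enumerate}[i)]
    \item The moments of $\gb$ are
    \begin{equation}\label{e:mom}
        \sigma_k[\gb]=\frac{\la_{k+1}[\ga]}{2(k+1)(k+1+\nu_d)},\qquad k\in\N_0.
    \end{equation}
    \item The Fourier transform of $\gb$ is the absolutely convergent series
    \begin{equation}\label{e:fourier}
        \widehat{\gb}(\xi):=\int_{\IB^d}e^{-i\xi\cdot x}\gb(x)\,dx=\pi^{d/2}\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!\,\Gamma(k+d/2)}\left(\frac{|\xi|}{2}\right)^{2k-2}\la_k[\ga].
    \end{equation}
\end{enumerate}
\end{main-theorem}

The function $\gb$ is called the \textit{Born approximation} of $\ga$. It was introduced as a formal object by Barceló, Castro, Macià and Meroño \cite{BCMM22,BCMM24}. The first existence theorem, for Schrödinger operators, is in \cite{DMMN24}; there the Born approximation need not be integrable at the origin. More recently, Castro, Macià, Meroño and Sánchez-Mendoza \cite{CMMS26} linearized at a family of non-constant backgrounds and obtained a Born approximation in $W^{1,1}(\IB^d)$ for radial $\ga\in W^{2,\infty}(\IB^d)$. The only proof of Theorem~\ref{mt:main} that we know is the original one.

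The main difficulty is the integrability of $D^2\gb$ at the origin. In \cite{DMMN25} the problem is moved to a Schrödinger operator on the half-line, and $\Delta\gb$ is expressed through Simon's $A$-amplitude \cite{Sim99}. A theorem of Ramm and Simon \cite[Theorem~1.3]{RS00} splits that amplitude into a decaying part, one exponential for each bound state, and a constant due to a possible zero resonance. One then locates the negative eigenvalues, excludes zero and positive eigenvalues, rules out the resonance when $d=2$, and solves Poisson's equation separately for the regular and singular parts.

None of these steps is needed if one aims at the integrability directly. We replace the degree $k$ by a complex number $z$, and argue as follows.
\begin{itemize}
    \item A Volterra series gives the regular solution of the radial equation, with an error $O(1/|z|)$ at infinity.
    \item For $\Re z\ge0$, a monotone flux prevents this solution from vanishing at $r=1$. By compactness the same holds for $\Re z\ge-\eps$, for some $\eps>0$.
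    \item Once the boundary terms and the term linear in the Schrödinger potential are removed, the eigenvalue is therefore holomorphic and $O(1/|z|)$ in that half-plane. By the Paley--Wiener theorem, it is the Laplace transform of an $L^2$ function.
\end{itemize}
The margin $\eps$ lets us pass from $L^2$ to $L^1$ by the Cauchy--Schwarz inequality, and it reduces the $W^{2,1}$ regularity to a pointwise bound. Beyond standard calculus of Sobolev and holomorphic functions, the Paley--Wiener theorem is the only result we quote. The finer results of \cite{DMMN25} (the expansion of $\gb$ at the origin, local uniqueness and stability) are not reproved here.

The ingredients are classical. Complex angular momentum goes back to Regge \cite{Reg59}, and our Volterra series is the usual construction of the Jost solution \cite{Mar86}, written in the variable $r$. The idea of subtracting the potential to get a better remainder is in \cite{Sim99}, and the principle that the zeros of the Jost function govern the growth of the amplitude is in \cite{RS00}. The flux argument is a version of the fact that a passive network has a positive-real impedance \cite{Bru31}. Related complex-analytic methods are used in layer stripping \cite{Syl92,SW98}. Finally, the passage from the Schrödinger problem to $\gb$ in Section~\ref{sec:gb} follows \cite{DMMN25}, with a shorter regularity argument, and the Fourier series is that of \cite{BCMM22}. Our contribution is the direct proof of Proposition~\ref{p:vb}, in a weighted form that makes the rest elementary.

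\subsection*{Structure of the article}
In Section~\ref{sec:born} we state a moment formula for the Schrödinger problem and deduce Theorem~\ref{mt:main} from it. The formula is proved in Section~\ref{sec:complex}, which ends with an example.

\section{Construction of the Born approximation}\label{sec:born}

\subsection{The Schrödinger potential and its Born approximation}\label{sec:vb}

The profile of a function $g\in W^{2,1}_\rad(\IB^d)$ lies in $W^{2,1}(s,1)$ for each $s\in(0,1)$. Thus $g'$ is locally absolutely continuous on $(0,1]$, and $g\in\cC^1(\ol{\IB^d}\setminus\{0\})$. Away from the origin, the eigenvalues of the Hessian of $g$ are $g''$ and $g'/r$, and $\Delta g=r^{1-d}(r^{d-1}g')'$.

From now on $\ga$ is as in Theorem~\ref{mt:main}, and we fix $0<\delta<\min(1,2-d/p)$. The functions $\ga''$ and $\ga'/r$ belong to $L^p(\IB^d)$, and $|x|^{2-d-\delta}$ belongs to $L^{p'}(\IB^d)$, where $1/p+1/p'=1$. Hölder's inequality gives
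\begin{equation}\label{e:hyp}
    \int_0^1\big(|\ga'|+r|\ga''|\big)\,r^{-\delta}\,dr<\infty.
\end{equation}
In particular $(r\ga')'\in L^1(0,1)$, so $r\ga'$ has a limit at $0$. The limit is zero because $\ga'\in L^1(0,1)$. Hence $r\ga'$ is bounded, and \eqref{e:hyp} also controls the quadratic term of the potential
\begin{equation*}
    V:=\frac{\Delta\sqrt\ga}{\sqrt\ga}=\frac{\ga''+(d-1)\ga'/r}{2\ga}-\frac{(\ga')^2}{4\ga^2}.
\end{equation*}
We have shown that
\begin{equation}\label{e:M}
    \lim_{r\to0}r\ga'(r)=0,\qquad M:=\int_0^1 r^{1-\delta}|V(r)|\,dr<\infty.
\end{equation}

The next statement is the core of the theorem. It is proved in Section~\ref{sec:complex}.

\begin{proposition}\label{p:vb}
There exist $\eps\in(0,1)$ and a real radial function $\vb$ with $|x|^{-\eps}\vb\in L^1(\IB^d)$ such that
\begin{equation}\label{e:vb}
    \la_k[\ga]=\ga(1)\,k-\tfrac12\ga'(1)+\ga(1)\,\sigma_k[\vb],\qquad k\in\N_0.
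\end{equation}
\end{proposition}

\subsection{The Born approximation of the conductivity}\label{sec:gb}

\begin{proof}[Proof of Theorem~\ref{mt:main}]
\textit{Existence.} Put $F:=2\ga(1)\vb$, and define a radial function $g$ by
\begin{equation*}
    g(1)=\ga(1),\qquad r^{d-1}g'(r)=\int_0^rF(s)\,s^{d-1}\,ds.
\end{equation*}
Since $|x|^{-\eps}F\in L^1(\IB^d)$, the last integral is $O(r^\eps)$. Therefore
\begin{equation}\label{e:gbound}
    |g(r)|+|g'(r)|\le Cr^{\eps+1-d},\qquad 0<r\le1.
\end{equation}
It follows that $g$, $g'$, $g'/r$ and $g''=F-(d-1)g'/r$ are integrable on $\IB^d$. When we integrate by parts against a test function on $\{|x|>r\}$, the terms on $\{|x|=r\}$ are $O(r^\eps)$, again by \eqref{e:gbound}. So the pointwise derivatives of $g$ of order at most two are its weak derivatives in $\IB^d$. Thus $g\in W^{2,1}_\rad(\IB^d)$ and $\Delta g=F$.

Take $\gb:=g$. Then \eqref{e:vb} is \eqref{e:spec}. At $k=0$, \eqref{e:vb} reads $\ga'(1)=\sigma_0[F]=g'(1)$, which completes \eqref{e:traces}.

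\textit{Characterization.} For any $g\in W^{2,1}_\rad(\IB^d)$ and $k\in\N$, Green's formula with the polynomial $|x|^{2k}$ gives
\begin{equation*}
    \sigma_k[\Delta g]=g'(1)-2k\,g(1)+4k(k+\nu_d)\,\sigma_{k-1}[g].
\end{equation*}
Hence \eqref{e:spec} and \eqref{e:traces} imply $\la_k[\ga]=2k(k+\nu_d)\sigma_{k-1}[\gb]$, which is \eqref{e:mom}.

Now let $g\in L^1_\rad(\IB^d)$. Expand $e^{-i\xi\cdot x}$ in powers of $\xi\cdot x$. The odd powers integrate to zero, and
$\int_{\IS^{d-1}}\omega_1^{2j}\,d\omega=2\pi^{d/2}(2j)!/(4^j j!\,\Gamma(j+d/2))$, so
\begin{equation*}
    \widehat g(\xi)=2\pi^{d/2}\sum_{j=0}^\infty\frac{(-1)^j}{j!\,\Gamma(j+d/2)}\left(\frac{|\xi|}{2}\right)^{2j}\sigma_j[g].
\end{equation*}
The series converges absolutely because $|\sigma_j[g]|\le\sigma_0[|g|]$. Set $j=k-1$ and use $k!\,\Gamma(k+d/2)=k(k+\nu_d)\,j!\,\Gamma(j+d/2)$. Comparing coefficients, we see that $g$ satisfies \eqref{e:mom} if and only if it satisfies \eqref{e:fourier}. Uniqueness follows from the injectivity of the Fourier transform.
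\end{proof}

\section{The spectrum at complex degree}\label{sec:complex}

\subsection{The regular solution}

Separation of variables in \eqref{e:cond} leads to
\begin{equation}\label{e:u}
    (\ga r^{d-1}u')'=z(z+d-2)\,\ga r^{d-3}u,\qquad 0<r\le1,
\end{equation}
where $z$ is the degree of the spherical harmonic. We allow $z$ to be complex. Solutions are understood to have a locally absolutely continuous derivative. The substitution $u=r^z\ga^{-1/2}v$ turns \eqref{e:u} into
\begin{equation}\label{e:v}
    (r^{2z+d-1}v')'=r^{2z+d-1}Vv.
\end{equation}

\begin{lemma}\label{l:volterra}
For $\Re z\ge-\delta/2$, equation \eqref{e:v} has a solution $v_z$, real when $z$ is real, such that $v_z(r)\to1$ and $rv_z'(r)\to0$ as $r\to0$, and
\begin{equation}\label{e:vest}
    \sup_{0<r\le1}|v_z(r)-1|\le\frac{C}{1+|z|},\qquad v_z'(1)=\int_0^1r^{2z+d-1}V(r)\,v_z(r)\,dr,
\end{equation}
with $C$ independent of $z$. Both $v_z(1)$ and $v_z'(1)$ are holomorphic in $\Re z>-\delta/2$.
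\end{lemma}

\begin{proof}
Write $n:=2z+d-2$. Since $\Re n\ge-\delta$, we have $|(s/\rho)^n|\le(\rho/s)^\delta$ for $0<s\le\rho\le1$. By \eqref{e:M} and Fubini's theorem, the formula
\begin{equation*}
    T_zf(r):=\int_0^r\int_0^\rho(s/\rho)^n\,sV(s)f(s)\,ds\,\frac{d\rho}{\rho}=\int_0^rK_z(r,s)\,sV(s)f(s)\,ds
\end{equation*}
defines an operator on $\cC([0,1])$, where
\begin{equation*}
    K_z(r,s):=\int_s^r(s/\rho)^n\,\frac{d\rho}{\rho},\qquad\text{so that}\qquad nK_z(r,s)=1-(s/r)^n.
\end{equation*}
These two expressions give $|K_z(r,s)|\le\theta s^{-\delta}$ with $\theta:=\min(1/\delta,2/|n|)$. Integrating over an ordered simplex, we get $|T_z^j1|\le(\theta M)^j/j!$. Hence $v_z:=\sum_{j\ge0}T_z^j1$ converges uniformly in $r$ and $z$, solves $v_z=1+T_zv_z$, and satisfies
\begin{equation*}
    v_z(0)=1,\qquad |v_z-1|\le e^{\theta M}-1\le\frac{C}{1+|z|}.
\end{equation*}
Differentiating $v_z=1+T_zv_z$ yields
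\begin{equation*}
    rv_z'(r)=\int_0^r(s/r)^n\,sV(s)v_z(s)\,ds.
\end{equation*}
This gives \eqref{e:v} and the formula for $v_z'(1)$. It also gives $|rv_z'(r)|\le C\int_0^rs^{1-\delta}|V|\,ds\to0$. All the integrands are holomorphic in $z$, real for real $z$, and dominated uniformly in $z$, which proves the remaining claims.
\end{proof}

Set $u_z:=r^z\ga^{-1/2}v_z$. This solution of \eqref{e:u} does not vanish for small $r>0$, and by \eqref{e:M} and Lemma~\ref{l:volterra},
\begin{equation}\label{e:logder}
    \frac{ru_z'}{u_z}=z-\frac{r\ga'}{2\ga}+\frac{rv_z'}{v_z}\longrightarrow z\qquad\text{as }r\to0.
\end{equation}

\subsection{A half-plane without zeros}

The next lemma is where we use that $V$ comes from a conductivity.

\begin{lemma}\label{l:zeros}
The function $u_0$ is constant. There exist $\eps\in(0,\delta/2)$ and $c>0$ such that $|v_z(1)|\ge c$ whenever $\Re z\ge-\eps$.
\end{lemma}

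\begin{proof}
By \eqref{e:u}, $\ga r^{d-1}u_0'$ is constant, and by \eqref{e:logder} it tends to $0$ at the origin. So $u_0\equiv\ga(0)^{-1/2}$, and $v_0(1)\ne0$.

For $\Re z\ge0$, $z\ne0$, consider the flux
\begin{equation*}
    J(r):=\Re\big(\ol z\,\ga r^{d-1}u_z'\,\ol{u_z}\big).
\end{equation*}
By \eqref{e:logder}, $J=\ga r^{d-2}|u_z|^2(|z|^2+o(1))$ is positive for small $r$. By \eqref{e:u},
\begin{equation*}
    J'=(\Re z)\,\ga r^{d-1}|u_z'|^2+|z|^2(\Re z+d-2)\,\ga r^{d-3}|u_z|^2\ge0.
\end{equation*}
Therefore $J(1)>0$, which forces $v_z(1)\ne0$.

By \eqref{e:vest} there is $L$ such that $|v_z(1)|\ge1/2$ when $|z|\ge L$ and $\Re z\ge-\delta/2$. The continuous function $|v_z(1)|$ is positive on the compact half-disc $\{\Re z\ge0,\ |z|\le L\}$, so it has a positive lower bound on a neighborhood of it. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:vb}}

We use the Paley--Wiener theorem in the following form.

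\begin{theorem}[{\cite[Theorem~19.2]{Rud87}}]\label{t:pw}
If $G$ is holomorphic in $\Re\zeta>0$ and $\sup_{a>0}\int_\R|G(a+ib)|^2\,db<\infty$, then $G(\zeta)=\int_0^\infty e^{-\zeta t}h(t)\,dt$ for some $h\in L^2(0,\infty)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p:vb}]
Take $\eps$ from Lemma~\ref{l:zeros}. Then $m(z):=v_z'(1)/v_z(1)$ is holomorphic in $\Re z>-\eps$.

Let $Y$ be a spherical harmonic of degree $k\in\N$. The function $U(x):=u_k(|x|)Y(x/|x|)$ satisfies $\Div(\ga\nabla U)=0$ away from the origin. By \eqref{e:logder}, $U=O(r^k)$ and $\nabla U=O(r^{k-1})$. Both are bounded, so $U\in H^1(\IB^d)$, and $U$ is a weak solution in the whole ball because its flux through $\{|x|=r\}$ against a test function is $O(r^{d-1})$. Hence
\begin{equation}\label{e:lam}
    \la_k[\ga]=\ga(1)\frac{u_k'(1)}{u_k(1)}=\ga(1)\,k-\tfrac12\ga'(1)+\ga(1)\,m(k).
\end{equation}
This also holds for $k=0$, since $u_0$ is constant. It remains to write $m(k)$ as a moment.

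By \eqref{e:vest},
\begin{equation*}
    R(z):=m(z)-\int_0^1r^{2z+d-1}V(r)\,dr=\int_0^1r^{2z+d-1}V(r)\,\frac{v_z(r)-v_z(1)}{v_z(1)}\,dr.
\end{equation*}
In $\Re z>-\eps$ we have $|r^{2z+d-1}|\le r^{1-\delta}$. So $R$ is holomorphic there, and \eqref{e:M}, \eqref{e:vest} and Lemma~\ref{l:zeros} give
\begin{equation*}
    |R(z)|\le\frac{2CM}{c\,(1+|z|)}.
\end{equation*}
This bound is uniformly square integrable on vertical lines. Theorem~\ref{t:pw}, applied to $G(\zeta)=R(\zeta/2-\eps)$, provides $h\in L^2(0,\infty)$ with
\begin{equation*}
    R(k)=\int_0^\infty e^{-2(k+\eps)t}h(t)\,dt,\qquad k\in\N_0.
\end{equation*}
As $R(k)$ is real, we may replace $h$ by its real part. Put $W(r):=r^{2\eps-d}h(-\log r)$. The change of variables $r=e^{-t}$ shows that $R(k)=\sigma_k[W]$ and
\begin{equation*}
    \int_0^1r^{-\eps}|W(r)|\,r^{d-1}\,dr=\int_0^\infty e^{-\eps t}|h(t)|\,dt\le\frac{\|h\|_{L^2}}{\sqrt{2\eps}}.
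\end{equation*}
We also have $|x|^{-\eps}V\in L^1(\IB^d)$, by \eqref{e:M}. Thus $\vb:=V+W$ satisfies $|x|^{-\eps}\vb\in L^1(\IB^d)$ and $m(k)=\sigma_k[\vb]$, and \eqref{e:lam} becomes \eqref{e:vb}.
\end{proof}

\begin{remark}
The assumption $\ga\in W^{2,p}$ was used only to obtain \eqref{e:hyp}. Theorem~\ref{mt:main} therefore holds for every conductivity in $W^{2,1}_\rad(\IB^d)$ that satisfies \eqref{e:hyp} for some $\delta\in(0,1)$. Moreover, \eqref{e:gbound} shows that $|x|^{-\eta}D^2\gb\in L^1(\IB^d)$ for all $\eta<\eps$.
\end{remark}

\subsection{An explicit example}

The following smooth conductivities belong to the family considered in \cite[Section~3.5]{DMMN25}. For $d=2$, $0<\beta<1$ and $\alpha:=(1-\beta)/(1+\beta)$, let
\begin{equation*}
    \sqrt{\ga(r)}=\frac{1-\alpha r^2}{\beta(1+\alpha r^2)}.
\end{equation*}
Then $V=-8\alpha(1+\alpha r^2)^{-2}$, and substitution in \eqref{e:v} gives
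\begin{equation*}
    v_z(r)=1-\frac{2\alpha r^2}{(z+1)(1+\alpha r^2)},\qquad v_z(1)=\frac{z+\beta}{z+1},\qquad m(z)=\frac{\beta^2-1}{z+\beta}.
\end{equation*}
Consequently $\vb=2(\beta^2-1)r^{2\beta-2}$ and $\gb=1+(1-\beta^{-2})(r^{2\beta}-1)$, in agreement with \cite{DMMN25}. The zero of $v_z(1)$ at $z=-\beta$ can be arbitrarily close to the imaginary axis. So the margin $\eps$ must be allowed to depend on $\ga$, even for smooth conductivities.

\end{document}
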